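\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.2in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\V}{\mathcal V}
\newcommand{\ub}{\overline u}
\newcommand{\fb}{\overline f}
\newcommand{\ob}{\overline\omega}
\newcommand{\eps}{\epsilon}
\newcommand{\prt}{\partial}
\newcommand{\norm}[1]{\Vert #1\Vert}

\begin{document}

\title{Vanishing viscosity and the vorticity near the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kelliher showed that no-slip Navier-Stokes velocities converge in the energy norm to a classical Euler velocity exactly when their vorticities converge to the Euler vorticity plus a vortex sheet on the boundary. He asked whether convergence of the vorticity in the interior is enough. We prove that it is, in bounded Lipschitz domains of any dimension and topology, for every weak Euler solution that satisfies the energy equality. If that solution is locally Lipschitz, convergence in distributions in an arbitrarily thin layer along the boundary is enough. Under Kelliher's hypotheses, one test function in the layer measures the error from above and below. For smooth flows the layer may have width $\kappa t$ at time $t$, for any $\kappa$ above the largest initial slip speed. This threshold is sharp among Euler subsolutions.
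\end{abstract}

\maketitle

\noindent The main theorem of \cite{K08} characterizes the vanishing viscosity limit by two requirements on the limiting vorticity. It must be the Euler vorticity throughout the interior, and it must include a sheet of the right strength on the boundary. The second requirement is known to be redundant in a simply connected planar domain. Whether it is redundant in higher dimensions is posed as an open problem in Section 3 of \cite{K08}. In a multiply connected domain there is a further obstacle, even in the plane: the interior vorticity does not determine the velocity.

We show that the second requirement is always redundant, and that the first needs to be checked only near the boundary (Theorem \ref{T:Main}). In fact, it can be checked against a single test function (Theorem \ref{T:One}). For smooth flows, the layer in which it is checked can start with zero width (Theorem \ref{T:Wedge}).

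\section{Introduction}\label{S:Intro}

\noindent Throughout, $\Omega\subset\R^d$, $d\ge2$, is a bounded domain with Lipschitz boundary $\Gamma$ and outward normal $\mathbf n$. We put
\[
\rho(x)=\operatorname{dist}(x,\Gamma),\qquad \Gamma_\delta=\{x\in\Omega:\rho(x)<\delta\},
\]
so $\Gamma_\delta$ is open and does not contain $\Gamma$. The inner product and norm of $L^2(\Omega)$ are $(\cdot,\cdot)$ and $\norm\cdot$. Let $\V$ consist of the divergence-free fields in $C_c^\infty(\Omega)^d$, let $H$ and $V$ be its closures in $L^2$ and $H^1$, and let $P$ be the orthogonal projection onto $H$. Our conventions are $(\nabla v)^{ij}=\prt_jv^i$ and $(\dv M)^i=\prt_jM^{ij}$.

For $0<\nu\le1$, let $u=u^\nu$ be any Leray-Hopf solution of the Navier-Stokes equations with no-slip boundary conditions, initial velocity $u^0\in H$, and force $f\in L^1(0,T;L^2)$. That is, $u\in L^2(0,T;V)$ is weakly continuous from $[0,T]$ to $H$, and for all $t\in[0,T]$ and $\psi\in\V$,
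\begin{gather}
(u(t),\psi)=(u^0,\psi)+\int_0^t\big[(u\otimes u,\nabla\psi)-\nu(\nabla u,\nabla\psi)+(f,\psi)\big],\label{e:NS}\\
D(t):=\tfrac12\norm{u^0}^2-\tfrac12\norm{u(t)}^2+\int_0^t(f,u)\ \ge\ \nu\int_0^t\norm{\nabla u}^2.\label{e:D}
\end{gather}
In two dimensions \eqref{e:D} is an equality.

Let $\ub$ be a weak solution of the Euler equations with data $\ub^0\in H$ and $\fb\in L^1(0,T;L^2)$ that satisfies the energy equality. That is, $\ub$ is weakly continuous into $H$, satisfies \eqref{e:NS} with $\nu=0$ and these data, and
\begin{equation}\label{e:EE}
\tfrac12\norm{\ub(t)}^2=\tfrac12\norm{\ub^0}^2+\int_0^t(\fb,\ub)\qquad\text{for all }t\in[0,T].
\end{equation}
It follows that $\ub\in C([0,T];H)$. We call $\ub$ \emph{locally Lipschitz} if it is Lipschitz on $[0,T]\times K$ for each compact $K\subset\Omega$. This places no restriction on its behavior at $\Gamma$. By comparison, \cite{K08} assumes that $\Gamma$ is $C^2$ and that $\ub$ is at least in $C^1([0,T];C^{1,\alpha}(\overline\Omega))$.

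As in \cite{Kato,K08}, the data may depend on $\nu$, provided that
\[
\eps:=\norm{u^0-\ub^0}+\norm{f-\fb}_{L^1(0,T;L^2)}\to0\quad\text{as }\nu\to0.
\]
We take $\eps\le1$, so that $\norm{u(t)}$ and $D(t)$ are uniformly bounded. Constants never depend on $\nu$, on $u$, or on the data of $u$.

Section \ref{S:Equiv} contains the main results, and Section \ref{S:Remarks} compares them with earlier work. Section \ref{S:Wedge} treats layers of zero initial width. Section \ref{S:Disk} uses rotating flows to show what cannot be improved. The technical lemmas are collected in Section \ref{S:Lemmas}.

\section{Equivalent conditions on the vorticity}\label{S:Equiv}

\noindent Write $\omega(v)=\frac12(\nabla v-(\nabla v)^T)$, $\omega=\omega(u)$, and $\ob=\omega(\ub)$. For open $\Omega'\subset\Omega$, let $Y(\Omega')$ be the space of antisymmetric matrix fields with entries in $H_0^1(\Omega')$. For $v\in L^2$ and $M\in Y(\Omega')$ we set
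\[
(\omega(v),M)=-(v,\dv M).
\]
Since $u$ vanishes on $\Gamma$, we use the same formula for $v=u$ and any antisymmetric $M$ with entries in $H^1(\Omega)$. Consider the following conditions as $\nu\to0$:
\begin{align*}
(A)&\quad u\to\ub\text{ weakly in }H,\text{ uniformly on }[0,T],\\
(B)&\quad u\to\ub\text{ strongly in }H,\text{ uniformly on }[0,T],\\
(E)&\quad (\omega,M)\to-(\ub,\dv M)\text{ uniformly on }[0,T],\text{ for all antisymmetric }M\in H^1,\\
(F)&\quad (\omega,M)\to(\ob,M)\text{ uniformly on }[0,T],\text{ for all }M\in Y(\Omega),\\
(F')&\quad \omega\to\ob\text{ in }\mathcal D'((0,T)\times\Omega),\\
(G)&\quad \omega\to\ob\text{ in }\mathcal D'((0,T)\times\Gamma_\delta)\text{ for some }\delta>0.
\end{align*}
The first four labels are those of \cite{K08}. When $\ub(t)\in H^1$, the limit in $(E)$ equals $(\ob,M)-\int_\Gamma(M\mathbf n)\cdot\ub$, and the last term is the vortex sheet. The open problem of \cite{K08} is whether $(F)$ implies $(A)$.

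\begin{theorem}\label{T:Main}
Each of $(A)$, $(E)$, $(F)$, and $(F')$ holds if and only if $(B)$ does. If $\ub$ is locally Lipschitz, the same is true of $(G)$.
\end{theorem}

The remaining conditions of \cite{K08}, namely $(A')$, $(C)$, $(D)$, $(E_2)$, and $(F_2)$, follow from $(B)$ by integration by parts and imply $(F')$. So they can be added to the list whenever the traces in them are defined.

For a quantitative statement we put
\[
w=u-\ub,\qquad \E(t)=\tfrac12\norm{w(t)}^2+D(t).
\]

\begin{theorem}\label{T:One}
Assume one of the following:
\begin{enumerate}
\item[(i)] $\Omega'=\Omega$;
\item[(ii)] $\Omega'=\Gamma_\delta$ with $\delta>0$ arbitrary, $\ub$ is locally Lipschitz, and $\ub\in L^\infty(0,T;C^{1,\alpha}_{loc}(\Omega))$ for some $\alpha>0$.
\end{enumerate}
Then there are $M\in L^1(0,T;Y(\Omega'))$ and $C$, depending only on $\Omega$, $\Omega'$, $T$, $\ub$, and $\fb$, such that
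\begin{equation}\label{e:One}
\int_0^T\E-C(\nu+\eps)\ \le\ \int_0^T(\omega-\ob,M)\ \le\ C\int_0^T\E+C(\nu+\eps).
\end{equation}
Moreover, $(B)$ holds if and only if $\limsup_{\nu\to0}\int_0^T(\omega-\ob,M)\le0$.
\end{theorem}

Both proofs start from the identity
\begin{equation}\label{e:Energy}
\E(t)+(w(t),\ub(t))=\int_0^t(w,\fb)+O(\eps),
\end{equation}
which follows from \eqref{e:EE}, the definition of $D$, and $\frac12\norm w^2+(w,\ub)=\frac12\norm u^2-\frac12\norm\ub^2$.

\begin{lemma}\label{L:Limit}
Every sequence $\nu\to0$ has a subsequence along which, uniformly on $[0,T]$, $w$ converges weakly in $H$ to a weakly continuous $w_\infty$, and $\E$ converges to
\[
\E_\infty(t)=-(w_\infty(t),\ub(t))+\int_0^t(w_\infty,\fb)\ \ge\ \tfrac12\norm{w_\infty(t)}^2.
\]
Hence $(B)$ holds if and only if every such $w_\infty$ is zero.
\end{lemma}

\begin{proof}
For $\psi\in\V$ the equations give $|(w(t)-w(s),\psi)|\le C_\psi(|t-s|+\eps)$. As $w$ is bounded in $H$, the Arzel\`a-Ascoli argument produces $w_\infty$. We can pass to the limit uniformly in \eqref{e:Energy}, using the compactness of $\ub([0,T])$ in $H$ on the left and dominated convergence on the right. The inequality follows from $D\ge0$ and weak lower semicontinuity.
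\end{proof}

For vector fields $v$ and $\psi$ let
\[
\ell_v\psi=(\nabla\psi+(\nabla\psi)^T)v=v\cdot\nabla\psi+(\nabla\psi)^Tv,\qquad \ell=\ell_{\ub}.
\]
A \emph{test field} on $I=[t_0,t_1]\subset[0,T]$ is a field $\psi\in W^{1,1}(I;H)\cap L^\infty(I;W^{1,\infty})$ supported in a fixed compact subset of $\Omega$. Mollification shows that such fields can be used in the weak formulations. If $\ub$ is bounded, we require only that $\psi$ vanish on $\Gamma$ in place of the condition on the support. This is legitimate because $u\otimes u\in L^1(0,T;L^q)$ for some $q>1$, and $\V$ is dense among the divergence-free fields of $W_0^{1,p}$ for $1<p<\infty$.

\begin{lemma}\label{L:Identity}
Let $\theta\in C^1(I)$, let $\psi$ be a test field, and put
\[
\Xi=\theta'\ub+\theta\fb-\prt_t\psi-\ell\psi.
\]
Then
\begin{equation}\label{e:Identity}
\Big[\theta\E+(w,\theta\ub-\psi)\Big]_{t_0}^{t_1}
=\int_I\big[(w,\Xi)+\theta'\E-(w\otimes w,\nabla\psi)+\nu(\nabla u,\nabla\psi)\big]+O(\eps).
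\end{equation}
Suppose also that, for some $\lambda\ge2$,
\begin{equation}\label{e:Weight}
\theta(t)=e^{\lambda(t_1-t)}-1,\qquad\psi(t_1)=0,\qquad\norm{\nabla\psi(t)}_{L^\infty}\le\tfrac14\lambda\theta(t).
\end{equation}
Then, with $C$ depending on $\theta$ and $\psi$,
\begin{equation}\label{e:TwoSided}
\Big|\int_I(w,\Xi)-\int_I|\theta'|\E\Big|\le\frac12\int_I|\theta'|\E+C\big(\nu+\eps+\E(t_0)^{1/2}\big).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{e:Energy},
\[
\big[\theta\E+\theta(w,\ub)\big]_{t_0}^{t_1}=\int_I\big[\theta'\E+(w,\theta'\ub+\theta\fb)\big]+O(\eps).
\]
The difference of the two momentum equations gives
\[
\big[(w,\psi)\big]_{t_0}^{t_1}=\int_I\big[(w,\prt_t\psi+\ell\psi)+(w\otimes w,\nabla\psi)-\nu(\nabla u,\nabla\psi)\big]+O(\eps).
\]
Subtracting yields \eqref{e:Identity}. Under \eqref{e:Weight}, its left side is $O(\E(t_0)^{1/2})$. Since $|\theta'|\ge\lambda\theta$,
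\[
|(w\otimes w,\nabla\psi)|\le\tfrac14|\theta'|\norm w^2,\qquad
\nu|(\nabla u,\nabla\psi)|\le\tfrac12\nu\theta\norm{\nabla u}^2+C\nu.
\]
Finally, $\nu\int_I\theta\norm{\nabla u}^2=\int_I|\theta'(t)|\,\nu\int_{t_0}^t\norm{\nabla u}^2\,dt\le\int_I|\theta'|D$.
\end{proof}

Our task is therefore to find $\psi$ satisfying \eqref{e:Weight} with $P\Xi\in\dv Y(\Omega')$. We use the decomposition
\begin{equation}\label{e:NR}
Pg=\dv Ng+Rg,\qquad g\in L^2(\Omega)^d,
\end{equation}
of Lemma \ref{L:Potential}. Here $N$ and $R$ are bounded linear maps, $N$ into $Y(\Omega)$ and $R$ into a finite-dimensional space $Z\subset\V$.

\begin{proof}[Proof of Theorem \ref{T:One}]
In both cases $\theta$ is as in \eqref{e:Weight}, with $\lambda$ to be chosen.

\medskip\noindent\textbf{Case (i):} Take $I=[0,T]$ and solve the linear ordinary differential equation in $Z$,
\[
\prt_t\psi=Rg,\qquad g=\theta'\ub+\theta\fb-\ell\psi,\qquad\psi(T)=0.
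\]
All norms on $Z$ are equivalent and $\theta$ decreases, so
\[
\norm{\nabla\psi(t)}_{L^\infty}\le C\int_t^T\big(|\theta'|+\theta\norm\fb+\norm{\nabla\psi}_{L^\infty}\big)\le C\theta(t)+C\int_t^T\norm{\nabla\psi}_{L^\infty}.
\]
Gronwall's lemma gives $\norm{\nabla\psi}_{L^\infty}\le C\theta$ with $C$ independent of $\lambda$. Thus \eqref{e:Weight} holds for large $\lambda$. Also $P\Xi=Pg-Rg=\dv Ng$, so $(w,\Xi)=(\omega-\ob,M)$ with $M=-Ng$. Since $|\theta'|\ge2$ and $\E(0)^{1/2}\le\eps$, \eqref{e:TwoSided} gives \eqref{e:One}.

\medskip\noindent\textbf{A construction for the layer:} Here we assume only that $\ub$ is locally Lipschitz, and we allow any $I=[t_0,t_1]$. Fix $\eta\in C_c^\infty(\Omega)$ equal to $1$ near $\Omega\setminus\Gamma_\delta$, and put
\begin{equation}\label{e:Pi}
\Pi g=\dv(\eta Ng)+Rg,\quad\text{so that}\quad Pg-\Pi g=\dv((1-\eta)Ng)\in\dv Y(\Gamma_\delta).
\end{equation}
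Fix a compact $K$ containing the supports of $\eta$ and of the elements of $Z$, and an open $O$ with $K\subset O\Subset\Omega$. Lemma \ref{L:Truncate} gives a test field $z$ on $[0,T]$ with $z=\ub$ on $O$ and $\prt_tz\in L^\infty(0,T;H)$. Put
\[
g=\theta'(\ub-z)+\theta(\fb-\prt_tz-\ell z),\qquad\text{so}\qquad\norm g\le C|\theta'|+\theta(C+\norm\fb).
\]
On $O$ we have $g=\theta(\fb-\prt_t\ub-\ub\cdot\nabla\ub-\frac12\nabla|\ub|^2)$. By the Euler equations, $\omega(g)=0$ there.

Let $0<\alpha\le\frac12$, and let $v$ be a continuous divergence-free field on $I\times O$ with $\norm{v(t)}_{C^{1,\alpha}(O)}\le m$. Lemma \ref{L:Adjoint} provides a test field $\chi$, supported in $K$, such that
\[
\prt_t\chi=\Pi(g-\ell_v\chi),\quad\chi(t_1)=0,\quad
\norm{\nabla\chi(t)}_{L^\infty}\le C_0\int_t^{t_1}e^{C_0(s-t)/\alpha}\norm{g(s)}\,ds.
\]
Suppose that $\lambda\ge2C_0/\alpha$. For $s\ge t$ we have $\theta(s)\le e^{-\lambda(s-t)}\theta(t)$, and so
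\[
\int_t^{t_1}e^{\lambda(s-t)/2}|\theta'(s)|\,ds=\theta(t)+\frac\lambda2\int_t^{t_1}e^{\lambda(s-t)/2}\theta(s)\,ds\le2\theta(t).
\]
It follows that $\chi$ and $\psi:=\theta z+\chi$ satisfy
\begin{equation}\label{e:chi}
\norm{\nabla\chi(t)}_{L^\infty}+\norm{\nabla\psi(t)}_{L^\infty}\le C_1\theta(t).
\end{equation}
Hence \eqref{e:Weight} holds with $\lambda=C_2/\alpha$, where $C_2=\max\{1,2C_0,2C_1\}$. The constants $C_0,C_1,C_2$ depend on $m$ but not on $\alpha$ or $I$. Since $\Xi=g-\prt_t\chi-\ell\chi$, we obtain from \eqref{e:Pi} that
\begin{equation}\label{e:Residual}
P\Xi=-\dv M+P(\ell_v-\ell)\chi,\qquad M:=-(1-\eta)N(g-\ell_v\chi)\in L^1(I;Y(\Gamma_\delta)).
\end{equation}

\medskip\noindent\textbf{Case (ii):} We may assume $\alpha\le\frac12$. Take $I=[0,T]$ and $v=\ub$ above. Then $(w,\Xi)=(\omega-\ob,M)$, and \eqref{e:TwoSided} gives \eqref{e:One}.

\medskip\noindent\textbf{The last assertion:} Under $(B)$ the middle term of \eqref{e:One} tends to zero. Conversely, if its upper limit is at most zero, then $\int_0^T\E\to0$, and every $w_\infty$ in Lemma \ref{L:Limit} vanishes.
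\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Main}]
The implications $(B)\Rightarrow(A)\Rightarrow(E)\Rightarrow(F)\Rightarrow(F')\Rightarrow(G)$ follow from the definitions and the identity $(w,\dv M)=(w,P\dv M)$. For the converses, let $w_\infty$ be any limit from Lemma \ref{L:Limit}.

\medskip\noindent$\mathbf{(F')\implies(B)}$: By weak continuity, $\omega(w_\infty(t))=0$ in $\Omega$ for every $t$. So $w_\infty(t)$ is orthogonal to $\dv Y(\Omega)$. Passing to the limit in \eqref{e:One}, case (i), gives $\int_0^T\E_\infty=0$, and hence $w_\infty=0$.

\medskip\noindent$\mathbf{(G)\implies(B)}$: Now $w_\infty(t)$ is orthogonal to $\dv Y(\Gamma_\delta)$. For small $\alpha$, let $v$ be the spatial mollification of $\ub$ at scale $r=e^{-1/\alpha}$. On $O$ it is divergence-free, has bounded gradient, and satisfies
\[
|v-\ub|\le Cr,\qquad|\nabla v(t,x)-\nabla v(t,y)|\le C\min\{1,|x-y|/r\}\le Cr^{-\alpha}|x-y|^\alpha.
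\]
Since $r^{-\alpha}=e$, the construction for the layer applies with $m$ independent of $\alpha$.

Suppose that $w_\infty=0$ on $[0,t_0]$, as is true for $t_0=0$. Then $\E_\infty(t_0)=0$. Take $I=[t_0,t_1]$ of length at most $1/(2C_2)$, and let $\nu\to0$ in \eqref{e:TwoSided} with $\alpha$ fixed. By \eqref{e:chi} and \eqref{e:Residual},
\[
\int_I\E_\infty\le\int_I(w_\infty,(\ell_v-\ell)\chi)\le Cr\,\theta(t_0)\le Ce^{-1/\alpha}e^{1/(2\alpha)},
\]
with $C$ independent of $\alpha$. Letting $\alpha\to0$ shows that $w_\infty=0$ on $I$. Finitely many such steps cover $[0,T]$.
\end{proof}

\section{Remarks}\label{S:Remarks}

\noindent The implication $(A)\Rightarrow(B)$ is due to Kato \cite{Kato}, and the equivalence with $(E)$ to Kelliher \cite{K08}; see \cite{K17,K23} for later developments. The planar case of $(F)\Rightarrow(A)$ is proved in \cite{K08} with a stream function. As noted in \cite{K17}, that proof needs $\Omega$ to be simply connected. More generally, $(F)\Rightarrow(A)$ is purely kinematic when $Z=\{0\}$, by \eqref{e:NR} and the theorem of \cite{CM} behind it.

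When $Z\ne\{0\}$, there are nonzero irrotational fields in $H$, and no kinematic proof is possible. The same is true of $(G)\Rightarrow(B)$ in every domain. What we use instead is that \eqref{e:Energy} bounds the \emph{square} of the error by a \emph{linear} functional of it. The quadratic term in the momentum equation is then no larger than the linear ones. Controlling this term by the energy defect is familiar from weak-strong uniqueness, as in \cite{BDS}. The limit $\alpha\to0$ on short time intervals adapts Yudovich's uniqueness argument \cite{Y}.

Earlier criteria located near the wall use other information. Kato's involves the dissipation in a layer of width proportional to $\nu$, and those of \cite{BT,K17} involve the viscous stress on $\Gamma$ itself. The closest results to $(G)\Rightarrow(B)$ are the weak-strong uniqueness theorems of \cite{BSW,QE}. They apply to admissible weak Euler solutions having some continuity near the wall. In $(G)$, the weak limit is not assumed to solve the Euler equations, and no bound on $u$ beyond the energy inequality is assumed. The interior criteria of \cite{CLNV,DN} give convergence to some weak Euler solution, but do not identify it with $\ub$.

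We do not decide whether the equivalent conditions always hold when $\Gamma$ and $\ub$ are smooth.

\section{Layers of zero initial width}\label{S:Wedge}

\noindent In this section $\Gamma$ is $C^\infty$ and $\ub\in C^\infty([0,T]\times\overline\Omega)$. Let $U=\max_\Gamma|\ub^0|$. For $\kappa>0$ we weaken $(G)$ to
\[
(G_\kappa)\quad\omega\to\ob\text{ in }\mathcal D'\big(\{(t,x)\in(0,T)\times\Omega:\rho(x)<\min(\kappa t,\delta)\}\big)\text{ for some }\delta>0.
\]

\begin{theorem}\label{T:Wedge}
If $\kappa>U$, then $(G_\kappa)$ is equivalent to $(B)$.
\end{theorem}

\begin{proof}
Assume $(G_\kappa)$, and take a subsequence as in Lemma \ref{L:Limit}. For small $t>0$, $w_\infty(t)$ is orthogonal to $\dv Y(\Gamma_{\kappa t})$. It suffices to show that $\E_\infty(\tau)=0$ for all small $\tau$. Indeed, $(G)$ then holds along the subsequence, and Theorem \ref{T:Main} gives $w_\infty=0$.

Put $L=\prt_t+\ell$, so that $PL\ub=P\fb$. Suppose that $\theta'\le0$ and that $\psi=\theta\ub-\varphi$ is a test field satisfying
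\begin{equation}\label{e:Form}
|e\cdot(\nabla\psi)e|\le\tfrac12|\theta'|\quad\text{for all unit vectors }e.
\end{equation}
Then $\theta'\E-(w\otimes w,\nabla\psi)\le0$, and the viscous term in \eqref{e:Identity} is $O(\nu^{1/2})$. Therefore
\begin{equation}\label{e:Mono}
\big[\theta\E_\infty+(w_\infty,\varphi)\big]_{t_0}^{t_1}\le\int_{t_0}^{t_1}(w_\infty,L\varphi).
\end{equation}

We build $\varphi$ from correctors of the type introduced in \cite{Kato}. Near $\Gamma$ let $S=\ub\otimes\nabla\rho-\nabla\rho\otimes\ub$ and $\ub_{\tan}=\ub-(\ub\cdot\nabla\rho)\nabla\rho$. If $\Psi(0)=0$ and $\Psi$ is supported near $0$, then
\begin{equation}\label{e:Corrector}
\dv(\Psi(\rho)S)=\Psi'(\rho)\ub_{\tan}+\Psi(\rho)\dv S
\end{equation}
lies in $H$ and equals $\Psi'(0)\ub$ on $\Gamma$. Fix $\xi\in C_c^\infty([0,1))$ equal to $1$ near $0$.

\medskip\noindent\textbf{A linear bound:} We first show that
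\begin{equation}\label{e:Linear}
\E_\infty(\tau)\le C\tau\quad\text{for small }\tau.
\end{equation}
Bounds of this kind are due to Vasseur and Yang \cite{VY}; here is a direct proof. On $[0,\tau]$ take $\theta=e^{C_3(1-t/\tau)}$ and $\varphi=\theta\dv(\rho\,\xi(\rho/\tau)S)$. Then $|\nabla\psi|\le C\theta/\tau$, so \eqref{e:Form} holds for a large fixed $C_3$. The fields $\varphi$ and $\tau L\varphi$ are uniformly bounded and vanish outside $\Gamma_\tau$. So \eqref{e:Mono} gives $\E_\infty(\tau)\le C\tau^{1/2}\sup_{[0,\tau]}\E_\infty^{1/2}$. Taking the supremum over smaller values of $\tau$ proves \eqref{e:Linear}.

\medskip\noindent\textbf{A profile:} Choose $\sigma$ with $\max\{U,\kappa/2\}<\sigma<\kappa$, and let $\gamma=2\sigma/\kappa-1\in(0,1)$. For $0<t\le1$ define
\[
h(t)=\min\Big\{\kappa t,\frac{\kappa-\sigma+\sigma t}2\Big\},\quad
\beta(t)=\exp\int_t^1\frac{2\sigma}{h},\quad
\theta_1(t)=\frac\kappa3+\sigma\int_t^1\beta.
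\]
Then $h$ increases from $0$ to $\kappa/2$, $\beta\asymp t^{-1-\gamma}$, and $\theta_1\asymp t^{-\gamma}$. Set
\[
\Phi_1(y,t)=\begin{cases}\theta_1(t^*)-\beta(t^*)y,\quad t^*=\max\{t,h^{-1}(y)\},&0\le y\le\kappa/2,\\ \min\{(y-\kappa)/3,0\},&y\ge\kappa/2.\end{cases}
\]
This function is continuous. For $h(t)<y<\kappa/2$, its $y$-derivative is $\beta(\sigma-h')/h'$ evaluated at $t^*$. Since $h'$ is $\kappa$ or $\sigma/2$, we have $|\sigma-h'|\le h'$. Hence, for all $y$,
\[
|\prt_y\Phi_1|\le\beta(t),\qquad|\prt_y\Phi_1|\le C(t+y)^{-1-\gamma},\qquad|\Phi_1|\le C(t+y)^{-\gamma}.
\]
Next, $\prt_t\Phi_1=\sigma\beta(t)(2y/h(t)-1)$ for $y<h(t)$, and $\prt_t\Phi_1=0$ for $y>h(t)$. So $\prt_t\Phi_1$ has zero integral in $y$. Also $\int_0^\infty\Phi_1(y,1)\,dy=\kappa^2/24-\kappa^2/24=0$. Thus $\Phi_1(\cdot,t)$ has zero integral for every $t$.

We now smooth and rescale. Choose $a_0>1$ with $a_0U<\sigma$, and a probability density $\varrho\in C_c^\infty((1,a_0))$. For $0<t\le\tau$ let
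\[
\theta(t)=\theta_1(t/\tau),\quad\Phi(y,t)=\int\Phi_1(ay/\tau,t/\tau)\varrho(a)\,da,\quad\Psi(y,t)=\int_0^y\Phi(y',t)\,dy'.
\]
With constants independent of $\tau$, we have $\theta\asymp(\tau/t)^\gamma$, $|\theta'|\asymp\theta/t$, and
\begin{gather}
\Phi(0,t)=\theta(t),\qquad\Psi=0\text{ for }y\ge\kappa\tau,\qquad\prt_t\Psi=0\text{ for }y\ge\kappa t,\label{e:P1}\\
|\prt_y\Phi|\le\frac{a_0}\sigma|\theta'|,\qquad|\prt_y^k\Phi|\le C_k\tau^\gamma(t+y)^{-\gamma-k}\quad(k\ge0).\label{e:P2}
\end{gather}
For the last bound, note that $\Phi$ is affine in $y$ for $y\le ct$, while for larger $y$ each $y\prt_y$ can be moved onto $\varrho$.

Let $\varphi_0=\dv(\Psi(\rho,t)S)$. By \eqref{e:Corrector}, $\varphi_0=\theta\ub$ on $\Gamma$ and $\nabla\varphi_0=\prt_y\Phi\,\ub_{\tan}\otimes\nabla\rho+O(\theta)$. The vectors $\ub_{\tan}$ and $\nabla\rho$ are orthogonal, and $|\ub_{\tan}|\le U+C\tau$ on the support of $\varphi_0$. So for unit vectors $e$,
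\begin{equation}\label{e:Form0}
|e\cdot\nabla(\theta\ub-\varphi_0)e|\le\tfrac12|\theta'|\big(a_0U/\sigma+C\tau\big).
\end{equation}
Moreover,
\[
PL\varphi_0=\dv(\prt_t\Psi\,S)+Pg,\qquad g:=\dv(\Psi\,\prt_tS)+\ub\cdot\nabla\varphi_0-(\nabla\ub)^T\varphi_0.
\]
Since $(\ub\cdot\nabla\rho)/\rho$ is smooth near $\Gamma$, $g$ is a sum of fixed smooth fields multiplied by $\Psi$, $\Phi$, and $y\prt_y\Phi$, evaluated at $y=\rho$. By \eqref{e:P2}, $\norm{g(t)}_{C^k}\le C\theta t^{-k}$ for $k\le2$.

\medskip\noindent\textbf{Removing $g$:} Fix $\alpha>0$ with $\gamma+2\alpha<1$, and define norms, increasing in $t$, by
\[
|q|_t=\norm q_{C^\alpha(\overline\Omega)}+t\norm q_{C^{1,\alpha}(\overline\Omega)}.
\]
By interpolation, $|g(t)|_t\le C\theta t^{-\alpha}$. By the Schauder estimates for the Neumann problem, $P$ is bounded on $C^{k,\alpha}(\overline\Omega)$ for $k=0,1$. There is a linear map $\Lambda$ from vector fields to antisymmetric matrix fields, bounded from $C^{k,\alpha}$ to $C^{k+1,\alpha}$ for $k=0,1$, with
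\[
\Lambda q=0,\qquad(\nabla\rho\cdot\nabla)\Lambda q=Pq\otimes\nabla\rho-\nabla\rho\otimes Pq\qquad\text{on }\Gamma.
\]
This is the usual lifting of a normal derivative: in normal coordinates, multiply by $\rho$ the mollification of the datum at scale $\rho$. On $\Gamma$ we have $\dv\Lambda q=Pq$. So
\[
\Pi_tq:=Pq-\dv\big(\xi(\rho/\kappa t)\Lambda q\big)
\]
is divergence-free and vanishes on $\Gamma$. With $y=\rho/\kappa t$, the last divergence equals $\xi(y)\dv\Lambda q+y\xi'(y)(\Lambda q/\rho)\nabla\rho$. Near $\Gamma$, the fields $\dv\Lambda q$ and $\Lambda q/\rho$ are bounded in $C^{k,\alpha}$ by $C\norm q_{C^{k,\alpha}}$. The product rule therefore gives $|\Pi_tq|_t\le Ct^{-\alpha}|q|_t$.

Solve, for $0<t\le\tau$,
\[
\prt_t\chi+\ub\cdot\nabla\chi-\chi\cdot\nabla\ub=-\Pi_t(g+2\ob\chi),\qquad\chi(\tau)=0.
\]
The solution operator of the left side is push-forward by the flow of $\ub$. It is bounded on both H\"older spaces, and it preserves zero divergence and zero boundary values. Picard iteration gives a solution with these two properties, and
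\[
|\chi(t)|_t\le C\int_t^\tau\big(s^{-\alpha}|\chi(s)|_s+s^{-2\alpha}(\tau/s)^\gamma\big)\,ds.
\]
By Gronwall's lemma, $|\chi(t)|_t\le C\tau^{1-2\alpha}$. Hence $|\nabla\chi|\le C\tau^{1-2\alpha}/t\le C\tau^{1-2\alpha}|\theta'|$.

\medskip\noindent\textbf{Conclusion:} Let $\varphi=\varphi_0+\chi$. By the last bound and \eqref{e:Form0}, condition \eqref{e:Form} holds for all small $\tau$. Up to a gradient, $L\chi=\prt_t\chi+\ub\cdot\nabla\chi-\chi\cdot\nabla\ub+2\ob\chi$. So by \eqref{e:P1},
\[
PL\varphi(t)=\dv(\prt_t\Psi\,S)+(P-\Pi_t)(g+2\ob\chi)\in\dv Y(\Gamma_{\kappa t}),\qquad\varphi(\tau)\in\dv Y(\Gamma_{\kappa\tau}).
\]
These fields are orthogonal to $w_\infty(t)$ and $w_\infty(\tau)$, respectively. For fixed $\tau$, \eqref{e:P2} gives $\Phi^2\le Ct^{-\gamma}y^{-\gamma}$, so $\norm{\varphi(t)}^2\le Ct^{-\gamma}$. Now \eqref{e:Mono} on $[t_0,\tau]$ and \eqref{e:Linear} yield
\[
\frac\kappa3\E_\infty(\tau)\le\theta(t_0)\E_\infty(t_0)+\norm{w_\infty(t_0)}\norm{\varphi(t_0)}\le C\big(t_0^{1-\gamma}+t_0^{(1-\gamma)/2}\big).
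\]
Letting $t_0\to0$ gives $\E_\infty(\tau)=0$.
\end{proof}

\section{Rotating flows in a disk and an annulus}\label{S:Disk}

\noindent In the first two examples, $\Omega$ is the unit disk, $\ub=x^\perp$, $u^0=\ub$, and there is no force. Thus $U=1$.

\medskip\noindent\textbf{The support of $M$ must reach the wall.} The trace inequality gives $2\pi=\norm w_{L^2(\Gamma)}^2\le C\norm w\norm w_{H^1}$ for almost every $t$. Hence $c\nu^{1/2}\le\norm w^2+\nu\norm{\nabla u}^2+\nu$. Integrating over $(0,T/2)$ and using \eqref{e:D} gives $\int_0^T\E\ge c\nu^{1/2}$ for small $\nu$.

On the other hand, by radial symmetry $w$ solves the heat equation with zero initial data. So $\frac d{dt}\norm{\zeta w}^2\le2\nu\norm{|\nabla\zeta|w}^2$ for $\zeta\in C_c^\infty(\Omega)$. Two nested cutoffs give $\norm w_{L^2(K)}\le C_K\nu$ for compact $K\subset\Omega$. Therefore \eqref{e:One} fails for every $M$ supported in $[0,T]\times K$.

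\medskip\noindent\textbf{The speed $U$ is sharp among subsolutions.} A Navier-Stokes counterexample to Theorem \ref{T:Wedge} with $\kappa<U$ would disprove the vanishing viscosity limit itself, and we do not have one. We can, however, show sharpness in a class to which the proof also applies.

Call a bounded pair $(v,Q)$ a \emph{subsolution} if $v$ is weakly continuous into $H$, $v(0)=\ub^0$, $Q$ is a positive semidefinite symmetric matrix field, and
\[
\prt_tv+\dv(v\otimes v+Q)+\nabla p=0,\qquad\norm{v(t)}^2+\int_\Omega\operatorname{tr}Q(t)\le\norm{\ub^0}^2.
\]
With $u=v$ and $\nu=\eps=0$, identity \eqref{e:Identity} holds with $w\otimes w+Q$ in place of $w\otimes w$, and $\int_\Omega\operatorname{tr}(w\otimes w+Q)\le2\E$. The proofs above then show that $v=\ub$ whenever $\omega(v)=\ob$ on $\{\rho<\min(\kappa t,\delta)\}$ with $\kappa>U$.

This is false for every $\kappa\in(0,1)$. We use rotational subsolutions, in the spirit of \cite{BSW}. Let $T=\frac12$, $0<c<1-\kappa$, and $0\le\kappa_0\le\kappa(1-\kappa-c)/2$. Put $a=1-\kappa t$ and $b=1-\kappa_0t$. In polar coordinates $(r,\vartheta)$ define
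\begin{gather*}
v=\Big(r-\frac cr\mathbf 1_{a<r<b}\Big)e_\vartheta,\qquad Q=q\,(e_r+e_\vartheta)\otimes(e_r+e_\vartheta),\\
q=\frac c{r^2}\big(\kappa a\mathbf 1_{r>a}-\kappa_0b\mathbf 1_{r>b}\big).
\end{gather*}
Then $0\le q\le c\kappa a/r^2$ and $\prt_tv^\vartheta+r^{-2}\prt_r(r^2q)=0$. This is the angular momentum equation, and the radial equation defines $p$. Since $a\ge\frac12$, we have $\log(1/a)\le2a\log(1/a)\le1-a^2$, and so
\begin{align*}
\tfrac12\Big(\norm v^2+\int_\Omega\operatorname{tr}Q-\norm\ub^2\Big)
&\le-\pi c(b^2-a^2)+\pi c^2\log\frac1a+2\pi c\kappa a\log\frac1a\\
&\le\pi c\big[(1-b^2)-(1-\kappa-c)(1-a^2)\big]\\
&\le\pi ct\big[2\kappa_0-\kappa(1-\kappa-c)\big]\le0.
\end{align*}
Thus $(v,Q)$ is a subsolution with $v\ne\ub$. For $\kappa_0=0$, its vorticity is $\ob$ on $\{\rho<\kappa t\}$. We leave the endpoint $\kappa=U$ open.

For $\kappa_0>0$, we have $v=\ub$ near the wall at each positive time. So among subsolutions, a boundary sheet of the correct strength does not by itself identify the Euler flow.

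\medskip\noindent\textbf{The role of interior regularity in $(G)$.} Bardos, Sz\'ekelyhidi, and Wiedemann \cite[Theorem 1, its proof, and Proposition 2]{BSW} consider a stationary circular vortex sheet inside an annulus. The Navier-Stokes solutions converge to it. There are also nonstationary weak Euler solutions with the same data, conserving energy for almost every time, that agree with it in a fixed layer along $\Gamma$. With one of these as $\ub$, condition $(G)$ holds while $(B)$ fails.

\section{Technical lemmas}\label{S:Lemmas}

\noindent We return to a Lipschitz boundary. We use the following case of Theorem 1.1 of Costabel and McIntosh \cite{CM}. Among the closed $(d-1)$-forms in $L^2(\R^d)$ supported in $\overline\Omega$, the exterior derivatives of $H^1(\R^d)$ forms supported in $\overline\Omega$ have finite codimension. In our notation, $\dv Y(\Omega)$ has finite codimension in $H$.

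\begin{lemma}\label{L:Potential}
There are a finite-dimensional $Z\subset\V$ and bounded linear maps $N\colon L^2(\Omega)^d\to Y(\Omega)$ and $R\colon L^2(\Omega)^d\to Z$ that satisfy \eqref{e:NR}. Moreover, for every $O\Subset\Omega$ and $k\ge0$,
\begin{equation}\label{e:Elliptic}
\norm{\Delta Ng-2\omega(g)}_{C^k(O)}\le C_{k,O}\norm g.
\end{equation}
\end{lemma}

\begin{proof}
The space $\dv Y(\Omega)$ is the range of a bounded operator and has finite codimension, so it is closed. As $\V$ is dense in $H$, it has a complement $Z\subset\V$. Let $Rg$ be the component of $Pg$ in $Z$. Let $A=Ng$ minimize $\norm{\nabla A}$ among the $A\in Y(\Omega)$ with $\dv A=Pg-Rg$. Then $N$ is linear, and it is bounded by the open mapping theorem.

Put $X^{ijk}=\prt_iA^{jk}+\prt_jA^{ki}+\prt_kA^{ij}$. If $b^{ijk}\in C_c^\infty(\Omega)$ is totally antisymmetric, then $\prt_kb^{ijk}$ is a divergence-free element of $Y(\Omega)$. By minimality, it is orthogonal to $A$ in $H_0^1$. This says that $\Delta X=0$. (For $d=2$, $X=0$.) Direct differentiation gives
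\[
\Delta A^{ij}=2\omega(\dv A)^{ij}+\prt_kX^{ijk}=2\omega(g)^{ij}-2\omega(Rg)^{ij}+\prt_kX^{ijk}.
\]
Since $\norm X\le C\norm g$, interior estimates for harmonic functions give \eqref{e:Elliptic}.
\end{proof}

\begin{lemma}\label{L:Truncate}
If $\ub$ is locally Lipschitz and $O\Subset\Omega$, there is a compactly supported test field $z$ on $[0,T]$ with $z=\ub$ on $O$ and $\prt_tz\in L^\infty(0,T;H)$.
\end{lemma}

\begin{proof}
Take $\zeta\in C_c^\infty(\Omega)$ equal to $1$ near $\overline O$. Finitely many components $S_j$ of $\Omega\setminus\overline O$ meet $\supp\nabla\zeta$. Each field $\mathbf 1_{S_j}\nabla\zeta$ is smooth and curl-free on $\R^d$, hence a gradient. Therefore $\int_{S_j}\ub\cdot\nabla\zeta=0$.

Choose a smooth connected domain $S_j'\Subset S_j$ containing $S_j\cap\supp\nabla\zeta$. Bogovskii's operator $\mathcal B_j$ on $S_j'$ is a linear right inverse of the divergence on functions of mean zero. It is bounded from $L^2$ to $H_0^1$ and from $W_0^{1,p}$ to $W_0^{2,p}$, $1<p<\infty$ \cite[Section III.3]{G}. Taking $p>d$, we see that $z=\zeta\ub-\sum_j\mathcal B_j(\ub\cdot\nabla\zeta)$ has the required properties.
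\end{proof}

Below, $\norm a_{1,\alpha}=\norm a_{L^\infty}+\norm{\nabla a}_{L^\infty}+[\nabla a]_{C^\alpha}$ on $\R^d$. We need the dependence on $\alpha$ in the classical interior Schauder estimate.

\begin{lemma}\label{L:Schauder}
Let $O$ be bounded and open, $\zeta\in C_c^\infty(O)$, and $0<\alpha\le\frac12$. If $\Delta a=\dv h$ in $O$, then
\[
\norm{\zeta a}_{1,\alpha}\le\frac C\alpha\big(\norm h_{C^\alpha(O)}+\norm a_{L^2(O)}\big),
\]
with $C$ independent of $\alpha$.
\end{lemma}

\begin{proof}
Let $\zeta_1\in C_c^\infty(O)$ equal $1$ near $\supp\zeta$, and let $a_1$ be the Newtonian potential of $\dv(\zeta_1h)$. Then $a-a_1$ is harmonic near $\supp\zeta$, so it suffices to bound $a_1$. Apart from a local term, $\nabla a_1$ is a singular integral of $\zeta_1h$ whose kernel is smooth away from zero, homogeneous of degree $-d$, and of mean zero on spheres. Its supremum is controlled by $\int_0^Cr^{\alpha-1}\,dr$. The usual splitting controls its increment over a distance $s$ by
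\[
\int_0^{3s}r^{\alpha-1}\,dr+s\int_s^\infty r^{\alpha-2}\,dr\le\frac C\alpha s^\alpha.
\]
In both bounds the remaining factor is $C\norm{\zeta_1h}_{C^\alpha}$.
\end{proof}

\begin{lemma}\label{L:Adjoint}
Let $\eta$, $\Pi$, $K$, and $O$ be as in the proof of Theorem \ref{T:One}. Let $I=[t_0,t_1]\subset[0,T]$ and $0<\alpha\le\frac12$. Let $v$ be continuous and divergence-free on $I\times O$, with $\norm{v(t)}_{C^{1,\alpha}(O)}\le m$. If $g\in L^1(I;L^2(\Omega))$ and $\omega(g)=0$ in $O$, there is a test field $\chi$ supported in $K$ such that
\[
\prt_t\chi=\Pi(g-\ell_v\chi),\quad\chi(t_1)=0,\quad
\norm{\chi(t)}_{1,\alpha}\le C_0\int_t^{t_1}e^{C_0(s-t)/\alpha}\norm{g(s)}\,ds.
\]
The constant $C_0$ depends on $v$ only through $m$, and not on $\alpha$, $I$, or $g$.
\end{lemma}

\begin{proof}
We show that $\Pi\ell_v$ acts on divergence-free fields as transport by $\eta v$ plus a bounded operator. To allow iteration, we first work with any $\chi\in C^{1,\alpha}$ supported in $K$.

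Let $\mu=\dv\chi$, and let $J\chi$ be the orthogonal projection of $\mu v$ onto the gradients in $L^2(\R^d)$. Thus $\dv J\chi=\dv(\mu v)$. The field
\[
W=P\ell_v\chi+J\chi-v\cdot\nabla\chi
\]
satisfies, in distributions on $\Omega$,
\[
\dv W=-\prt_iv^k\prt_k\chi^i,\qquad2\omega(W)^{ij}=\prt_jv^k\prt_i\chi^k-\prt_iv^k\prt_j\chi^k.
\]
No second derivatives appear on the right. Since $\Delta W=\nabla\dv W+2\dv\omega(W)$, Lemma \ref{L:Schauder} gives $\norm{\eta W}_{1,\alpha}\le C\alpha^{-1}\norm\chi_{1,\alpha}$. The same bound holds for $(N\ell_v\chi)\nabla\eta$, by \eqref{e:Elliptic}, Lemma \ref{L:Schauder}, and $\norm{\ell_v\chi}_{C^\alpha}\le C\norm\chi_{1,\alpha}$.

By \eqref{e:NR} and \eqref{e:Pi}, $\Pi q=\eta Pq+(Nq)\nabla\eta+(1-\eta)Rq$ for every $q$. Hence
\begin{equation}\label{e:B}
\Pi\ell_v\chi+\eta J\chi=\eta v\cdot\nabla\chi+B\chi,\qquad B\chi:=\eta W+(N\ell_v\chi)\nabla\eta+(1-\eta)R\ell_v\chi.
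\end{equation}
Here $B\chi$ is supported in $K$, and $\norm{B\chi}_{1,\alpha}\le C\alpha^{-1}\norm\chi_{1,\alpha}$. Also, since $\omega(g)=0$ in $O$, \eqref{e:Elliptic} and interior regularity give $\norm{\Pi g}_{C^2}\le C\norm g$.

Let $X_{s,t}$ be the flow of $\eta v$ from time $t$ to time $s$. It fixes every point outside $K$, and composition with it is bounded on $C^{1,\alpha}$ uniformly in $\alpha$. So Picard iteration solves
\[
\chi(t)=-\int_t^{t_1}(\Pi g-B\chi)(s)\circ X_{s,t}\,ds
\]
among the continuous fields supported in $K$ with $\sup_t\norm{\chi(t)}_{1,\alpha}<\infty$. The solution satisfies
\[
\norm{\chi(t)}_{1,\alpha}\le C\int_t^{t_1}\big(\norm g+\alpha^{-1}\norm\chi_{1,\alpha}\big),
\]
and Gronwall's lemma gives the stated estimate.

By \eqref{e:B}, $\prt_t\chi+\eta J\chi=\Pi(g-\ell_v\chi)$. The right side is divergence-free, so
\[
\prt_t\mu+\dv(\mu\,\eta v)=\nabla\eta\cdot(\mu v-J\chi),\qquad\mu(t_1)=0.
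\]
This is a continuity equation with Lipschitz velocity, and its right side has $L^2$ norm at most $C\norm\mu$. Thus $\norm{\mu(t)}\le C\int_t^{t_1}\norm\mu$, and $\mu=0$. It follows that $J\chi=0$ and that $\chi$ is the required test field.
\end{proof}

\end{document}
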